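\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\title{The largest ratio of noncommutative rank to rank in a given number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how far the noncommutative rank of a matrix of linear forms in $m$ variables can exceed its ordinary rank. For odd $m$, the largest ratio is shown to be $2m/(m+1)$ over every field. The exterior algebra examples of Derksen and Makam are therefore optimal, and over $\C$ they are essentially the only extremal matrices. In characteristic zero the largest ratio is $3/2$ when $m=4$, and for all even $m$ it falls short of $2m/(m+1)$ by an amount comparable to $m^{-2}$.
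\end{abstract}

\section{Main Results}

A matrix of linear forms has two natural ranks, according to whether or not its variables commute. It is known that the noncommutative rank is at most twice the commutative one, and that the factor $2$ is approached as the number of variables grows. In this paper we ask for the best factor when the number of variables is fixed. The answer turns out to depend on the parity of that number.

Let $\F$ be a field and let $A_1,\ldots,A_m$ be matrices of the same size over $\F$. We consider the linear matrix
\[ M(x) := x_1A_1+\cdots+x_mA_m. \]
Write $\rk M$ for its rank over the field of rational functions in the $x_i$, and $\ncrk M$ for its rank over the free skew field on the $x_i$ \cite{cohn}. Neither changes when $\F$ is extended. Define
\[ \rho(m) := \sup_{M\neq0} \frac{\ncrk M}{\rk M}, \]
where the supremum is over linear matrices of all sizes in $m$ variables over $\F$. This is nondecreasing in $m$, and $\rho(1)=\rho(2)=1$. The basic examples with ratio greater than one are the Koszul matrices
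\begin{equation} K_p(x):\Lambda^p\F^{2p+1}\to\Lambda^{p+1}\F^{2p+1},\qquad \omega\mapsto x\wedge\omega. \label{koszul} \end{equation}
Derksen and Makam \cite{dm} showed that they give the ratio $(2p+1)/(p+1)$, which raises the question of whether any matrix in $2p+1$ variables does better. Our main theorem shows that none does, and it also measures what one further variable can add:

\begin{theorem} \label{mainthm}
If $m$ is odd, then $\rho(m)=2m/(m+1)$ over every field. If $\F$ has characteristic zero, then $\rho(4)=3/2$, and for every even $m\geq4$,
\begin{equation}
\frac{m+1}{2m}+\frac1{200m^2}\ \leq\ \frac1{\rho(m)}\ \leq\ \frac{m+1}{2m}+\frac1{2m(m-1)}. \label{even}
\end{equation}
\end{theorem}

In particular, in characteristic zero five variables are needed to exceed the ratio $3/2$ of the general skew-symmetric $3\times3$ matrix. The upper bound in \eqref{even} is just the statement $\rho(m)\geq\rho(m-1)$. We expect it to be an equality for all even $m$, but we prove this only for $m=4$. The exact value for even $m\geq6$ is not determined here, nor is the value for even $m\geq4$ in positive characteristic.

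One may also ask which matrices are extremal. Call $M$ and $SMT$ equivalent if $S$ and $T$ are constant invertible matrices.

\begin{theorem} \label{rigid}
Let $M\neq0$ be a linear matrix in $m$ variables over $\C$. Then $\ncrk M=\frac{2m}{m+1}\rk M$ if and only if $m=2p+1$ is odd and $M$ is equivalent to a direct sum of copies of $K_p$, possibly with zero rows and columns added.
\end{theorem}

Apart from the odd case of theorem \ref{mainthm}, which is treated below, the proofs occupy the next section. The inequality $\ncrk M\leq2\rk M$ is due to Fortin and Reutenauer \cite{fr}. It rests on an observation going back to Flanders \cite{flanders}: over an infinite field, if $M(u)$ has the maximal rank $\rk M$, then
\begin{equation} M(v)\ker M(u)\subset\im M(u)\qquad\text{for all } v. \label{block} \end{equation}
Indeed, write $M(u)=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. The entries in the lower right block of $M(v)$ are then coefficients of $t$ in minors of order $r+1$ of $M(u)+tM(v)$. The description of such matrices by sheaves on projective space was developed by Eisenbud and Harris \cite{eh}. Noncommutative rank can be computed in polynomial time \cite{gurvits,ggow}, so $\rho(m)$ is also the worst error made in using it to estimate the ordinary rank. We are not aware of a previous upper bound of the form $2-c/m$.

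We need two standard facts. First, a matrix with $\ncrk M=n$ has an $n\times n$ submatrix of noncommutative rank $n$, as does any matrix of rank $n$ over a skew field. Such a square matrix is called \emph{full}. Passing to a submatrix does not increase $\rk$, so upper bounds for $\rho(m)$ need only be checked on full matrices. Second, over an algebraically closed field, each of the following is equivalent to fullness of an $n\times n$ linear matrix \cite{fr,iqs}:
\begin{gather}
\det\sum_i A_i\otimes X_i\neq0\quad\text{for some $k$ and some $k\times k$ matrices $X_i$;} \label{det}\\
\dim\sum_iA_iU\geq\dim U\quad\text{for every subspace } U\subset\F^n. \label{hall}
\end{gather}
The odd case of theorem \ref{mainthm} is then quite short:

\begin{theorem} \label{basic}
Over any field, every linear matrix in $m$ variables satisfies $\ncrk M\leq\frac{2m}{m+1}\rk M$. Equality holds for $K_p$ when $m=2p+1$.
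\end{theorem}
\begin{proof}
We may assume that $\F$ is algebraically closed and that $M$ is full of size $n$. Put $r:=\rk M$. After a generic linear change of variables, every $A_i$ has rank $r$. By \eqref{det}, for some $k$ the determinant of $\sum A_i\otimes X_i$ is a nonzero homogeneous polynomial of degree $nk$ in the entries of the $X_i$. After relabelling, one of its monomials has degree at least $nk/m$ in the entries of $X_1$.

Choose bases in which $A_1=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. By \eqref{block}, the matrix $\sum A_i\otimes X_i$ has a zero block of size $(n-r)k$ in its lower right corner. In each nonzero term of the determinant, the last $(n-r)k$ rows use up $(n-r)k$ of the first $rk$ columns. Exactly $(2r-n)k$ factors therefore come from the upper left block, which is the only block containing $X_1$. Hence $2r-n\geq n/m$, as claimed.

The image of $K_p(x)$ is isomorphic to $\Lambda^p(\F^{2p+1}/x)$, so $\rk K_p=\binom{2p}p$. For completeness we check fullness. The function $\dim U-\dim\sum A_iU$ is supermodular, so it has a unique largest maximizer $U$. This subspace is invariant under the diagonal torus of $GL_{2p+1}$, and is thus spanned by standard basis vectors. The inclusion graph between subsets of sizes $p$ and $p+1$ of a $(2p+1)$-element set is regular of degree $p+1$ on both sides. So $\dim\sum A_iU\geq\dim U$, and \eqref{hall} holds. This gives $\ncrk K_p=\binom{2p+1}p=\frac{2p+1}{p+1}\rk K_p$.
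\end{proof}

These bounds also limit a standard method in tensor complexity. A tensor with $k\times k$ slices $X_1,\ldots,X_m$ has border rank at least $\operatorname{rank}(\sum A_i\otimes X_i)/\rk M$ for every $M\neq0$. The numerator is at most $k\ncrk M$, so no choice of $M$ can certify more than $\rho(m)k$. For odd $m$, this is the same ceiling as for the Koszul flattenings of Landsberg and Ottaviani \cite{lo}. For $m=4$ over $\C$, no such bound exceeds $3k/2$.

\section{Proofs of theorems \ref{mainthm} and \ref{rigid}}

The coefficients of a linear matrix in characteristic zero lie in a field which embeds in $\C$, so from now on $\F=\C$. The plan is to normalize $M$ and evaluate it on a random orthonormal basis. The deficit in theorem \ref{basic} then becomes the mean square distance of certain positive matrices from projections. If they were exactly projections, they would commute and add up to $\frac{m+1}2I$, which forces $m$ to be odd. Making this quantitative gives \eqref{even}, and examining the exact case gives theorem \ref{rigid}. The case $m=4$ needs a separate argument.

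Put $c:=(m+1)/2$, and call a square linear matrix \emph{balanced} if
\[ \sum_iA_i^*A_i=\sum_iA_iA_i^*=cI. \]
The following lemma is the operator scaling of Gurvits \cite{gurvits}, an instance of the method of Kempf and Ness \cite{kn}.

\begin{lemma} \label{scaling}
If $M$ is full, then the closure of its equivalence class contains a balanced matrix $N$, and $\rk N\leq\rk M$.
\end{lemma}
\begin{proof}
For fixed $X_i$, the determinant in \eqref{det} is invariant under $SL_n\times SL_n$. The closure of the orbit of $M$ under this group therefore avoids $0$. Choose a point of the closure minimizing $\sum\tr A_i^*A_i$. Differentiating along $A_i\mapsto e^{tS}A_i$, with $S$ Hermitian and traceless, shows that $\sum A_iA_i^*$ is scalar. The same holds for $\sum A_i^*A_i$, and the two have the same positive trace. Now rescale. The last assertion holds because an upper bound on the rank is a closed condition.
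\end{proof}

Fix a balanced $n\times n$ matrix $N(x)=\sum x_iA_i$ and set
\[ r:=\rk N,\qquad \delta:=\frac rn-\frac{m+1}{2m}. \]
We use the normalized trace $\tau:=\frac1n\tr$ and the norm $\|X\|^2:=\tau(X^*X)$. Let $u_1,\ldots,u_m$ be a Haar-random orthonormal basis of $\C^m$, and put
\[ B_i:=N(u_i),\qquad P_i:=B_i^*B_i. \]
Then $\sum P_i=\sum B_iB_i^*=cI$, and almost surely each $B_i$ has rank $r$. Let $\Pi_i$ and $\Pi_i'$ be the orthogonal projections onto $(\ker B_i)^\perp$ and $\im B_i$.

\begin{lemma} \label{moments}
For $i\neq j$,
\begin{align}
\E\|P_i-\Pi_i\|^2&=\delta, \label{first}\\
\E\|\Pi_iP_j(I-\Pi_i)\|^2&\leq\left(3+\sqrt{\tfrac{m+1}{m-1}}\right)^2\delta. \label{second}
\end{align}
\end{lemma}
\begin{proof}
For $x$ uniform on the unit sphere of $\C^m$, we have
\[ \E\,\bar x_ax_b=\frac{\delta_{ab}}m,\qquad \E\,\bar x_ax_b\bar x_kx_l=\frac{\delta_{ab}\delta_{kl}+\delta_{al}\delta_{bk}}{m(m+1)}. \]
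Consequently $\E\tau(P_i)=c/m$ and
\[ \E\tau(P_i^2)=\frac{\tau((\sum A_a^*A_a)^2)+\tau((\sum A_aA_a^*)^2)}{m(m+1)}=\frac cm. \]
Since $P_i\Pi_i=P_i$, the left side of \eqref{first} equals $c/m-2c/m+r/n=\delta$.

Next, \eqref{block} says that $(I-\Pi_i')B_j(I-\Pi_i)=0$ for all $j$, so
\[ \|B_j\|^2=\|\Pi_i'B_j\Pi_i\|^2+\|B_j(I-\Pi_i)\|^2+\|(I-\Pi_i')B_j\|^2. \]
Summing over all $j$ gives $\sum_j\|\Pi_i'B_j\Pi_i\|^2=c(2r/n-1)$. The term $j=i$ has mean $c/m$. The other terms together have mean $2c\delta$, and by symmetry
\begin{equation} \E\|\Pi_i'B_j\Pi_i\|^2=\frac{m+1}{m-1}\delta\qquad(j\neq i). \label{corner} \end{equation}

Write $B_j=U|B_j|$ with $U^*U=\Pi_j$, and let $\eta_j:=\|P_j-\Pi_j\|$. For $s>0$, both $|s-1|$ and $|s^2-s|$ are at most $|s^2-1|$. Hence $\|B_j-U\|\leq\eta_j$ and $\|P_j-U^*B_j\|\leq\eta_j$. Using \eqref{block} in the first line,
\begin{align*}
\|\Pi_iP_j(I-\Pi_i)\|&\leq\eta_j+\|\Pi_iU^*\Pi_i'B_j(I-\Pi_i)\|\\
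&\leq2\eta_j+\|\Pi_iU^*\Pi_i'U(I-\Pi_i)\|\\
&\leq2\eta_j+\|\Pi_i'U\Pi_i\|\ \leq\ 3\eta_j+\|\Pi_i'B_j\Pi_i\|.
\end{align*}
Now \eqref{second} follows from \eqref{first}, \eqref{corner} and Minkowski's inequality.
\end{proof}

We can now prove the lower bound in \eqref{even}. Let $m\geq4$ be even. By lemma \ref{scaling}, it suffices to show that $\delta>1/(200m^2)$. For Hermitian $X$, define $\varphi(X):=\tau(e^{2\pi iX})$. Differentiating along a line segment gives
\begin{equation} |\varphi(X)-\varphi(X')|\leq2\pi\|X-X'\|. \label{lip} \end{equation}
Suppose that $Z$ and $O$ are Hermitian, and are respectively block diagonal and block off-diagonal for some orthogonal projection. The derivative of $t\mapsto\varphi(Z+tO)$ at $0$ is $2\pi i\,\tau(e^{2\pi iZ}O)=0$. By Duhamel's formula and Cauchy--Schwarz, the second derivative is at most $4\pi^2\|O\|^2$ in absolute value. Thus
\begin{equation} |\varphi(Z+O)-\varphi(Z)|\leq2\pi^2\|O\|^2. \label{quad} \end{equation}

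Set $R_k:=\sum_{j>k}P_j$ for $0\leq k\leq m$. Then $R_m=0$ and $R_0=cI$. Because $m$ is even, $\varphi(R_0)=-1$, whereas $\varphi(R_m)=1$. For $k\geq1$, split $R_k=Z_k+O_k$ into its block diagonal and off-diagonal parts with respect to $\Pi_k$. The matrix $Z_k$ commutes with the projection $\Pi_k$, so $\varphi(\Pi_k+Z_k)=\varphi(Z_k)$. Since $R_{k-1}=P_k+Z_k+O_k$, one use of \eqref{lip} and two of \eqref{quad} give
\[ |\varphi(R_{k-1})-\varphi(R_k)|\leq2\pi\|P_k-\Pi_k\|+4\pi^2\|O_k\|^2. \]
Sum over $k$ and take expectations to obtain
\begin{equation} 2\leq2\pi m\sqrt\delta+4\pi^2\sum_{k=1}^m\E\|O_k\|^2. \label{telescope} \end{equation}

For fixed $k$, the $m-1$ random matrices $Y_j:=\Pi_kP_j(I-\Pi_k)$, $j\neq k$, are exchangeable. Their sum is $\Pi_k(cI-P_k)(I-\Pi_k)=0$. Distinct $Y_j$ therefore have mean inner product $-\E\|Y_j\|^2/(m-2)$. By \eqref{second}, $\E\|Y_j\|^2\leq19\delta$ when $m\geq4$. With $s:=m-k$, it follows that
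\[ \E\|O_k\|^2=2\,\E\Big\|\sum_{j>k}Y_j\Big\|^2\leq\frac{2s(m-1-s)}{m-2}\cdot19\delta. \]
The sum of these bounds over $0\leq s\leq m-1$ is $19m(m-1)\delta/3$. So \eqref{telescope} implies
\[ 2\leq2\pi m\sqrt\delta+\tfrac{76}3\pi^2m^2\delta. \]
If $m^2\delta\leq1/200$, the right side is less than $1.7$. This proves \eqref{even}.

We turn to theorem \ref{rigid}, beginning with balanced matrices. The relations \eqref{triple} below also occur in the work of Neal and Russo on Hilbertian operator spaces \cite{nr}. We solve them by the classical passage from triple systems to Lie algebras \cite{jacobson}.

\begin{lemma} \label{classify}
If $N$ is balanced and $\delta=0$, then $m=2p+1$ is odd and $N$ is equivalent to a direct sum of copies of $K_p$.
\end{lemma}
\begin{proof}
By \eqref{first}, $N(u)$ is a partial isometry for almost every unit vector $u$. Hence $N(x)N(x)^*N(x)=|x|^2N(x)$ for all $x$, which means that
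\begin{equation} A_iA_j^*A_k+A_kA_j^*A_i=\delta_{ij}A_k+\delta_{jk}A_i. \label{triple} \end{equation}
Define $T_i(v,w):=(0,A_iv)$ on $\C^n\oplus\C^n$. Then $T_iT_k=0$ and
\[ [[T_i,T_j^*],T_k]=\delta_{ij}T_k+\delta_{jk}T_i. \]
Let $E_{ab}$, $0\leq a,b\leq m$, be the matrix units. The elements $E_{i0}$, $E_{0j}$ and $[E_{i0},E_{0j}]$, $1\leq i,j\leq m$, form a basis of $\mathfrak{sl}_{m+1}$. Send them to $T_i$, $T_j^*$ and $[T_i,T_j^*]$. The relations just stated, their adjoints, and the Jacobi identity show that this is a representation.

The root vector $E_{10}$ acts with square zero. The highest weight of each irreducible summand thus pairs with the highest coroot to at most $1$. So each summand is trivial or is $\Lambda^{j+1}\C^{m+1}$ for some $0\leq j\leq m-1$. Since $N$ is balanced, the two copies of $\C^n$ are $\sum\im T_i^*$ and $\sum\im T_i$. In particular there is no trivial summand. In $\Lambda^{j+1}\C^{m+1}$, these two subspaces are $e_0\wedge\Lambda^j\C^m$ and $\Lambda^{j+1}\C^m$, and $E_{i0}$ sends $e_0\wedge\omega$ to $e_i\wedge\omega$. Finally, $\sum E_{0i}E_{i0}$ acts on the first subspace by $m-j$, and this must equal $c$. Hence $m=2j+1$.
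\end{proof}

To get back from the limit $N$ to the original matrix, we need the fact that sums of Koszul matrices cannot be deformed. For $p\geq1$, view $K_p$ as a map $\Lambda^p\otimes\cO\to\Lambda^{p+1}\otimes\cO(1)$ on $\PP^{2p}$, where $\Lambda^j:=\Lambda^j\C^{2p+1}$. It has constant rank, and its image $\mathcal E$ is isomorphic to $\Omega^p(p+1)$. By Bott's theorem \cite{bott} (see also \cite{beilinson}), $K_p$ induces isomorphisms
\begin{equation} H^0(\mathcal E)\cong\Lambda^p,\qquad \operatorname{Hom}(\mathcal E,\cO(1))\cong(\Lambda^{p+1})^*, \label{bott} \end{equation}
and $\operatorname{Ext}^1(\mathcal E,\mathcal E)=0$.

\begin{lemma} \label{open}
Let $N$ be a direct sum of copies of $K_p$, with $p\geq1$. Every linear matrix of the same size which is sufficiently close to $N$ and has rank at most $\rk N$ is equivalent to $N$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the scheme of linear matrices whose minors of order $\rk N+1$ vanish identically in $x$. It contains the equivalence class of $N$, which is a smooth orbit with tangent space $\{SN+NT\}$. It suffices to show that this is the whole Zariski tangent space of $\mathcal Z$ at $N$, for then $\mathcal Z$ is smooth at $N$ and coincides with the orbit nearby.

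A tangent vector is a linear matrix $D$ with $D(x)\ker N(x)\subset\im N(x)$ for all $x\neq0$. This condition and the desired conclusion can both be checked block by block, so assume $N=K_p$. Then $D$ maps the kernel bundle of $K_p$ into $\mathcal E$. Since $\operatorname{Ext}^1(\mathcal E,\mathcal E)=0$, this map extends to a map $\Lambda^p\otimes\cO\to\mathcal E$. By \eqref{bott}, the extension is $K_pT$ for a constant $T$. Now $D-K_pT$ vanishes on the kernel bundle and so factors through $\mathcal E$. By \eqref{bott} again, it equals $SK_p$ for a constant $S$.
\end{proof}

Theorem \ref{rigid} follows quickly. The ``if'' part comes from theorem \ref{basic} and the additivity of both ranks, and the case $m=1$ is trivial. So let $m\geq2$, and suppose that $M$ attains equality, with $n:=\ncrk M$. Choose a full $n\times n$ submatrix $M_0$, and let $N$ be given by lemma \ref{scaling}. By \eqref{first},
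\[ \frac{m+1}{2m}n\leq\rk N\leq\rk M_0\leq\rk M=\frac{m+1}{2m}n. \]
Thus $\delta=0$, and lemmas \ref{classify} and \ref{open} show that $M_0$ is equivalent to a sum of $s$ copies of $K_p$. Since $\rk M=\rk M_0$, each remaining column of $M$, restricted to the rows of $M_0$, is a section of $\mathcal E^{\oplus s}$. Likewise each remaining row, restricted to the columns of $M_0$, factors through a map $\mathcal E^{\oplus s}\to\cO(1)$. By \eqref{bott}, constant column and row operations remove these entries. The remaining corner block is then zero, again because $\rk M=\rk M_0$.

It remains to prove that $\rho(4)\leq3/2$. We regard a full matrix in four variables as a map $M:\cO^n\to\cO(1)^n$ on $\PP^3$, and bound the slope $c_1/\operatorname{rank}$ of its kernel. The method is the comparison of tilt stability with a quiver category, which Bayer, Macr\`\i\ and Toda \cite[\S8]{bmt} and Macr\`\i\ \cite{macri} used to construct stability conditions on $\PP^3$.

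Fix a rational $\alpha\in(\frac12,\frac32)$. For $E$ in the bounded derived category $D^b(\PP^3)$, identify each $\ch_i(E)$ with a number and put
\[ d:=\ch_1-\tfrac12\ch_0,\qquad J:=\ch_2-\tfrac12\ch_1+\left(\tfrac18-\tfrac{\alpha^2}2\right)\ch_0. \]
Thus $d(\cO(k))=k-\frac12$ and $2J(\cO(k))=(k-\frac12)^2-\alpha^2$. We use the following known facts. For the first three, see \cite[\S3 and Proposition 7.4.1]{bmt} or \cite{bms}.
\begin{enumerate}
\item[(i)] Let $\mathcal B$ consist of the complexes with cohomology only in degrees $-1$ and $0$, such that all Harder--Narasimhan slopes of $H^{-1}$ are at most $\frac12$ and all those of $H^0$ exceed $\frac12$. (Torsion sheaves have slope $+\infty$.) This is the heart of a bounded t-structure. On $\mathcal B$ one has $d\geq0$, and $J\geq0$ whenever $d=0$.
\item[(ii)] Objects of $\mathcal B$ have Harder--Narasimhan filtrations for the slope $\nu:=J/d$, taken to be $+\infty$ when $d=0$. Let $\mathcal B_+$ and $\mathcal B_-$ consist of the objects all of whose factors have $\nu>0$ and $\nu\leq0$, respectively. They form a torsion pair, and the extension closure $\mathcal A$ of $\mathcal B_+$ and $\mathcal B_-[1]$ is again a heart.
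\item[(iii)] The objects $\cO(k)$ for $k\geq1$, and $\cO(k)[1]$ for $k\leq0$, lie in $\mathcal B$ and are $\nu$-semistable.
\item[(iv)] The complexes $V_3\otimes\cO(-1)\to V_2\otimes\cO\to V_1\otimes\cO(1)\to V_0\otimes\cO(2)$ in degrees $-3,\ldots,0$, with the $V_i$ vector spaces, form a heart $\mathcal Q$. Its morphisms are chain maps, and kernels and cokernels are computed termwise \cite{beilinson,macri}.
\item[(v)] A slope-semistable torsion-free sheaf satisfies Bogomolov's inequality $2\ch_0\ch_2\leq\ch_1^2$ \cite{hl}.
\end{enumerate}

\begin{lemma} \label{slope}
If $M$ is full and $m=4$, then its kernel sheaf $\mathcal K$ satisfies $c_1(\mathcal K)\leq-\operatorname{rank}\mathcal K$.
\end{lemma}
\begin{proof}
By (iii) and the choice of $\alpha$, the objects $\cO(2)$ and $\cO[1]$ lie in $\mathcal B_+$, while $\cO(1)$ and $\cO(-1)[1]$ lie in $\mathcal B_-$. Hence $\cO(2)$ and $\cO(1)[1]$ lie in $\mathcal A$, while $\cO[2]$ and $\cO(-1)[3]$ lie in $\mathcal A[1]$. These four objects generate $\mathcal Q$ under extensions, so objects of $\mathcal Q$ have $\mathcal A$-cohomology only in degrees $-1$ and $0$. Taking orthogonals in the two t-structures, objects of $\mathcal A$ have $\mathcal Q$-cohomology only in degrees $0$ and $1$.

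Let $E$ be the complex $M:\cO^n\to\cO(1)^n$ in degrees $-1$ and $0$. It is an extension of $\cO[1]^n$ by $\cO(1)^n$, so $E\in\mathcal B$. Also $E[1]\in\mathcal Q$. We claim that $E\in\mathcal B_-$. By (ii) there is an exact sequence $0\to E_+\to E\to E_-\to0$ with $E_\pm\in\mathcal B_\pm$. In the triangle
\[ E_+[1]\to E[1]\to E_-[1], \]
the first term lies in $\mathcal A[1]$ and has $\mathcal Q$-cohomology in degrees $-1,0$. The last lies in $\mathcal A$ and has $\mathcal Q$-cohomology in degrees $0,1$. The long exact sequence shows that both belong to $\mathcal Q$, so $E_+[1]$ is a subobject of $E[1]$ in $\mathcal Q$. By (iv), $E_+$ is a complex $U\otimes\cO\to W\otimes\cO(1)$ with $U,W\subset\C^n$ and $A_iU\subset W$ for all $i$. Therefore
\[ d(E_+)=\tfrac12(\dim U+\dim W),\qquad J(E_+)=\tfrac12\left(\alpha^2-\tfrac14\right)(\dim U-\dim W). \]
Fullness, in the form \eqref{hall}, gives $J(E_+)\leq0$. But by (i) and (ii), an object of $\mathcal B_+$ with $d>0$ has $J>0$. So $U=W=0$, which proves the claim.

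Assume $\mathcal K\neq0$, and let $\mathcal G$ be the first step of its Harder--Narasimhan filtration. Its slope $\mu$ is at most $0$, because $\mathcal G\subset\cO^n$. We have inclusions $\mathcal G[1]\subset\mathcal K[1]\subset E$ in $\mathcal B$. Thus $\mathcal G[1]\in\mathcal B_-$ and $J(\mathcal G)\geq0$. By (v),
\[ 0\leq\frac{2J(\mathcal G)}{\operatorname{rank}\mathcal G}\leq\left(\mu-\tfrac12\right)^2-\alpha^2, \]
so $\mu\leq\frac12-\alpha$. Letting $\alpha\to\frac32$ gives $\mu\leq-1$, and the slope of $\mathcal K$ is at most $\mu$.
\end{proof}

To finish, let $r:=\rk M$, and let $\mathcal I$ and $\mathcal I'$ be the image sheaves of $M$ and of its transpose. The transpose is also full, so lemma \ref{slope} gives $c_1(\mathcal I)\geq n-r$ and $c_1(\mathcal I')\geq n-r$. The transpose factors as $\cO^n\to\mathcal I^\vee(1)\to\cO(1)^n$, where the second map is injective. Hence $\mathcal I'$ is a subsheaf of $\mathcal I^\vee(1)$ of the same rank $r$, and $c_1(\mathcal I')\leq r-c_1(\mathcal I)$. It follows that $2(n-r)\leq r$, that is, $n\leq3r/2$. Since $\rho(4)\geq\rho(3)=3/2$, this establishes the last remaining assertion of theorem \ref{mainthm}.

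\end{document}
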